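\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\tuple}[1]{\left<{#1}\right>}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\lc}{\mathsf{c}}
\newcommand{\size}[1]{\|#1\|}

\begin{document}

\title{A Tight Factorial Lower Bound for Bimachine Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Gerdjikov, Mihov and Schulz showed that a functional transducer with $n$ states has a bimachine with at most $2^n$ states on each side, provided that its output monoid has most general equalizers. The constructions that work for all monoids follow one successful path and use about $n!$ states. We prove that the factorial cannot be avoided. There is a finitely generated submonoid of $\{0,1\}^*\times\{0,1\}^*$ over which some functional transducers with $n$ states admit only bimachines whose output table has at least $n!/2^{O(n)}$ entries. The same bound holds for bimachines that uniformize a non-functional transducer with binary outputs, and for every construction based on path reconstruction. All three bounds are tight up to a factor $2^{O(n)}$, and four input letters suffice. The lower bounds known before are single exponential. The proof extracts from an arbitrary bimachine a nilpotent extension of the symmetric group and uses it to find a word that neither automaton notices.
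\end{abstract}

\section{Introduction}

A bimachine \cite{Sch61,Eil74} translates a word with the help of two deterministic automata. One reads from the left, the other from the right, and at each position a table determines the output from the current letter and the two states. Bimachines compute exactly the rational functions. Moreover, by the uniformization theorem \cite{Eil74,Sak09}, every non-deterministic transducer has a bimachine that selects one of its outputs for each accepted input. The translation then takes a constant number of table lookups per letter. The price is the space occupied by the tables, and it is a basic question how high this price has to be.

Two kinds of constructions are known. Those of the first kind reconstruct a successful path of the transducer \cite{RS97,CIAA2017}. They need no assumption on the outputs, but for a transducer with $n$ states they may generate about $n!$ states. The second kind was introduced by Gerdjikov, Mihov and Schulz \cite{GMS18}. Their equalizer accumulation principle does not follow any path and gets by with $2^n$ states on each side. It requires a functional transducer whose outputs lie in a monoid with most general equalizers (an mge monoid). The examples with factorial growth in \cite{GMS18} concern particular algorithms. The lower bound that applies to all bimachines, due to Gerdjikov \cite{Ger18}, is single exponential. This leaves open whether the factorial is ever necessary, or whether a better construction could remove it for all monoids and all transducers.

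We show that it is necessary. We give a transducer with $n+2$ states and four input letters such that every bimachine that uniformizes it has an output table with at least
$$n!/2^{O(n)}$$
entries. In particular, the product of the numbers of left and right states is at least $n!/2^{O(n)}$. Nothing is assumed about the meaning of the states or about the times at which output is emitted. The ordered version of the power set construction has a table of size $O(2^n n!)$, so the space needed for uniformization by bimachines is determined up to a single exponential factor.

Our second result is that functionality does not help. We describe one monoid, generated by fourteen pairs of words, over which functional transducers require the same space. It is cancellative and is a submonoid of a product of two free monoids, which is an mge monoid. Thus the mge hypothesis in \cite{GMS18} cannot be replaced by cancellativity, or even by embeddability into an mge monoid. It also follows that every path reconstruction method has factorial worst case, already for functional transducers with string outputs.

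The paper is organized as follows. Section~\ref{SecPrelim} fixes notation and lists the results that we quote. Section~\ref{SecLarge} finds diagonal alternating subgroups in permutation groups of large order. Section~\ref{SecCovers} uses them to prove the group-theoretic statement on which the lower bound rests. The lower bound for uniformization is proved in Section~\ref{SecLower}, and Section~\ref{SecMonoids} transfers it to functional transducers. Section~\ref{SecComparison} compares the bounds with the known constructions, and Section~\ref{SecConclusion} concludes.

\section{Formal Preliminaries}\label{SecPrelim}

We write $[n]=\{1,\dots,n\}$. Logarithms have base $2$, and $v_p(k)$ is the exponent of the prime $p$ in $k$.

\begin{definition}
Let ${\cal M}=\tuple{M,\circ,e}$ be a monoid. A \emph{(real-time) transducer} with outputs in ${\cal M}$ is a tuple ${\cal T}=\tuple{\Sigma^*\times{\cal M},Q,I,F,\Delta}$ with a finite set of states $Q$, sets $I,F\subseteq Q$ of initial and final states, and a finite set of transitions $\Delta\subseteq Q\times(\Sigma\times M)\times Q$. A path is \emph{successful} if it leads from $I$ to $F$. Its input and output are the products of the inputs and outputs of its transitions. The relation $L({\cal T})$ consists of the input-output pairs of the successful paths, and ${\cal T}$ is \emph{functional} if $L({\cal T})$ is a function.
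\end{definition}

\begin{definition}
A \emph{bimachine} ${\cal B}=\tuple{{\cal M},{\cal A}_L,{\cal A}_R,\psi}$ consists of two deterministic automata over $\Sigma$, with state sets $L,R$ and start states $s_L,s_R$, and a partial function $\psi:L\times\Sigma\times R\to M$. We write $l\cdot w$ for the state that ${\cal A}_L$ reaches from $l$ on $w$, and $w\cdot r$ for the state that ${\cal A}_R$ reaches from $r$ on the reverse of $w$. The function $\psi$ is extended to words by $\psi^*(l,\varepsilon,r)=e$, by $\psi^*(l,a,r)=\psi(l,a,r)$ for $a\in\Sigma$, and by
\begin{equation}\label{EqSplit}
\psi^*(l,xy,r)=\psi^*(l,x,y\cdot r)\circ\psi^*(l\cdot x,y,r).
\end{equation}
The bimachine computes the partial function $O_{\cal B}(w)=\psi^*(s_L,w,s_R)$. Its \emph{size} $\size{{\cal B}}$ is the number of triples on which $\psi$ is defined.
\end{definition}

Clearly $\size{{\cal B}}\le |L|\,|\Sigma|\,|R|$. We may assume that both automata are complete, since adding sink states on which $\psi$ is undefined does not change the size. The empty input is disregarded throughout.

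\begin{definition}
The bimachine ${\cal B}$ \emph{uniformizes} ${\cal T}$ if $O_{\cal B}$ and $L({\cal T})$ have the same domain and $\tuple{w,O_{\cal B}(w)}\in L({\cal T})$ for all $w$ in this domain. If ${\cal T}$ is functional, we also say that ${\cal B}$ is \emph{equivalent} to ${\cal T}$.
\end{definition}

Permutations act on the right. For $X\subseteq[n]$ we regard $\Sym(X)$ as a subgroup of $\Sym(n)$. The \emph{support} of a permutation, or of a group of permutations, is the set of points that it moves. We write $H^g=g^{-1}Hg$. A \emph{$p'$-element} is an element whose order is not divisible by $p$.

Besides Sylow's theorems and the basic properties of finite nilpotent groups we use the following results.
\begin{description}
\item[(F1)] (Praeger and Saxl \cite{PS80}.) A primitive permutation group of degree $k$ that does not contain $\Alt(k)$ has order less than $4^k$.
\item[(F2)] (Scott \cite{Sco80}.) Let $G$ be a subgroup of a finite direct product of non-abelian finite simple groups that projects onto every factor. Then the factors can be partitioned into classes such that $G$ is the direct product of its projections to the classes, and each of these is mapped isomorphically onto every factor in its class.
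\item[(F3)] (See \cite{DM96}.) A primitive group that contains a $3$-cycle contains the alternating group. For $k\ge7$ every automorphism of $\Alt(k)$ is induced by $\Sym(k)$. The normal subgroups of a finite direct product of non-abelian simple groups are its subproducts.
\item[(F4)] (Chebyshev, see \cite{HW}.) There are $\Theta(x/\log x)$ primes up to $x$, and their product is at most $4^x$. In particular, the sum of $1/(q\log q)$ over all primes $q$ converges.
\item[(F5)] (Gerdjikov, Mihov and Schulz \cite{GMS18}.) Every functional transducer with $n$ states and outputs in an effective mge monoid has an equivalent bimachine with $|L|,|R|\le 2^n$. Free monoids and their finite Cartesian products are effective mge monoids.
\end{description}

\section{Permutation groups of large order}\label{SecLarge}

A subgroup of $\Sym(n)$ may have order about $(n/2)!$ and still contain no $3$-cycle, because it may permute two halves of $[n]$ in the same way. In this section we show that a group of superexponential order always contains many alternating groups of this diagonal kind. The analysis by block systems is standard for large permutation groups (cf.~\cite{DM96,Pyb93}), but we need a particular quantitative form.

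\begin{definition}
Let $b\ge5$. A group $G\le\Sym(n)$ is an \emph{$m$-fold $\Alt(b)$} if its support can be identified with $[b]\times[m]$ in such a way that $G$ is $\Alt(b)$ acting on the first coordinate. We call $b$ its \emph{degree} and $m$ its \emph{multiplicity}. A \emph{standard product} is a product of such groups with pairwise disjoint supports. Its \emph{total degree} is the sum of the degrees of its factors.
\end{definition}

\begin{remark}\label{RemFold}
Suppose that some factors of a standard product have the same multiplicity $m$ and degrees $b_j$ with $\sum_j\lfloor b_j/p\rfloor\ge m'$, where $p\ge5$. Then the product contains an $mm'$-fold $\Alt(p)$. Indeed, choose $m'$ disjoint $p$-element subsets of the index sets $[b_j]$ and let $\Alt(p)$ act on all of them simultaneously.
\end{remark}

\begin{lemma}\label{LemStructure}
There are constants $\beta_0,\eta>0$ with the following property. Let $A\le\Sym(n)$ have order $2^{\beta n}$, where $\beta\ge\beta_0$. Then for some prime $q\ge7$ the group $A$ contains a standard product whose factors have degree at least $q$ and whose total degree is at least $\eta\beta n/\log^2q$.
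\end{lemma}
\begin{proof}
On each orbit of $A$ fix a chain of block systems that starts with the singletons, ends with the whole orbit, and cannot be refined. The blocks of these systems are called \emph{nodes}. Under inclusion they form a forest with $n$ leaves, on which $A$ acts. An inner node $E$ has $k_E\ge2$ children of equal size, and the stabilizer of $E$ induces a primitive group $G_E$ on them. We have $\sum_Ek_E\le2n$.

For a prime $q$, call $E$ \emph{$q$-large} if $k_E\ge2q$ and $G_E$ contains $\Alt(k_E)$. Let $\lambda_q$ be the sum of $v_q(|G_E|)$ over all inner nodes that are not $q$-large. Then
\begin{equation}\label{EqLambda}
\sum_q\lambda_q\log q\le4n,
\end{equation}
because each node $E$ contributes at most $2k_E$ to the left-hand side. If $G_E$ does not contain $\Alt(k_E)$, this follows from (F1). Otherwise only primes $q>k_E/2$ contribute, each of them divides $k_E!$ at most once, and (F4) applies.

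\smallskip\noindent\emph{1. The $q$-part of $|A|$.} Fix a prime $q\ge7$. A \emph{cell} is a maximal node with fewer than $q$ points, and a \emph{sector} is a minimal node with at least $q$ points. The cells partition $[n]$. The children of a sector are cells, and every other cell is a whole orbit. There are at most $n/q$ sectors. We define three normal subgroups $A_1\ge A_2\ge W$ of $A$.
\begin{itemize}
\item $A_1$ is the kernel of the action on the sectors. Since $v_q(k!)\le k/(q-1)$, we have $v_q(|A:A_1|)\le n/(q(q-1))$.
\item $A_2$ consists of the elements of $A_1$ that induce an even permutation on the children of every $q$-large sector and the identity on the children of every other sector. As $q$ is odd, $v_q(|A_1:A_2|)\le\lambda_q$.
\item $W$ is the kernel of the action on the cells. Since cells have fewer than $q$ points, $q$ does not divide $|W|$.
\end{itemize}
On the children of a $q$-large sector $E$ the group $A_2$ induces a normal subgroup of $G_E$ that lies in $\Alt(k_E)$. This subgroup is trivial or equal to $\Alt(k_E)$. By (F2) and (F3),
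$$A_2/W=G_1\times\dots\times G_t,\qquad G_j\cong\Alt(b_j),\qquad b_j\ge2q,$$
and there are pairwise disjoint families ${\cal E}_1,\dots,{\cal E}_t$ of sectors with the following property. The children of each sector in ${\cal E}_j$ can be numbered by $[b_j]$ such that $G_j$ acts naturally on the numbers, in all these sectors at once, and fixes all other cells. Put $\sigma_q=b_1+\dots+b_t$. Then
\begin{equation}\label{EqVq}
v_q(|A|)\le\frac{n}{q(q-1)}+\lambda_q+\frac{\sigma_q}{q-1}.
\end{equation}

\smallskip\noindent\emph{2. The choice of $q$.} For $q<7$ we have $v_q(|A|)\le n$. Hence (\ref{EqLambda}) and (\ref{EqVq}) give an absolute constant $c_1$ such that
$$\beta n=\sum_qv_q(|A|)\log q\le c_1n+\sum_{q\ge7}\frac{\sigma_q\log q}{q-1}.$$
By (F4) the sum $c_2=\sum_{q\ge7}1/((q-1)\log q)$ over primes is finite. If $\beta\ge\beta_0:=2c_1$, then some prime $q\ge7$ satisfies $\sigma_q\ge\beta n/(2c_2\log^2q)$. We fix this prime.

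\smallskip\noindent\emph{3. Lifting the factors.} Fix $j$, and put $h=\lfloor(b_j-1)/(q-1)\rfloor\ge2$ and $b=h(q-1)+1$. Then $b\ge b_j/2\ge q$. For $1\le i\le h$ let $\tau_i\in G_j$ be a $q$-cycle on the interval from $(i-1)(q-1)+1$ to $i(q-1)+1$. These cycles generate a transitive subgroup of $\Alt(b)$. It is primitive, since an element of order $q$ that moves a block with at least two points moves at least $2q$ points. It contains the $3$-cycle $[\tau_1,\tau_2]$. By (F3) it equals $\Alt(b)$.

As $q$ does not divide $|W|$, each $\tau_i$ has a preimage $g_i\in A_2$ of order $q$. This element acts trivially on every cell that it stabilizes, because cells have fewer than $q$ points. For $x\in[b]$ let $X_x$ be the union of the children with number $x$ of the sectors in ${\cal E}_j$. These sets have a common size $m$. The element $g_i$ permutes cyclically the $q$ sets $X_x$ with $x$ in the support of $\tau_i$, and it fixes all other points.

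Label the points of $X_1$ bijectively by $[m]$. Transport the labels along $g_1$ to $X_2,\dots,X_q$, then along $g_2$ to $X_{q+1},\dots,X_{2q-1}$, and so on. At each step exactly one of the $q$ sets involved is already labelled, and $g_i^q=1$. Hence all $g_i$ preserve the labels, and they generate an $m$-fold $\Alt(b)$.

The groups obtained for different $j$ have disjoint supports. They form a standard product of total degree at least $\sigma_q/2$, so we can take $\eta=1/(4c_2)$.\qed
\end{proof}

\section{Nilpotent covers of the symmetric group}\label{SecCovers}

Two words that induce the same permutation on the states of a transducer may act differently on the states of a bimachine. We therefore have to work in an extension of the symmetric group. The first lemma gives some control over the kernel of this extension.

\begin{definition}
A \emph{nilpotent cover} of $\Sym(n)$ is a finite group $\Gamma$ with a surjective homomorphism $\pi:\Gamma\to\Sym(n)$ whose kernel $N$ is nilpotent.
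\end{definition}

\begin{lemma}\label{LemCover}
Let $\pi$ be a homomorphism from a finite semigroup onto $\Sym(n)$. Then some subsemigroup, together with the restriction of $\pi$, is a nilpotent cover.
\end{lemma}
\begin{proof}
Let $\Gamma$ be a minimal subsemigroup with $\pi(\Gamma)=\Sym(n)$. For $x\in\Gamma$ the subsemigroups $x\Gamma$ and $\Gamma x$ are also mapped onto $\Sym(n)$. Thus $x\Gamma=\Gamma x=\Gamma$, and $\Gamma$ is a group. Let $N$ be the kernel of $\pi$ in $\Gamma$, and let $P$ be a Sylow subgroup of $N$. By the Frattini argument, $\Gamma$ is the product of $N$ and the normalizer of $P$. This normalizer is therefore mapped onto $\Sym(n)$ and equals $\Gamma$. So all Sylow subgroups of $N$ are normal, and $N$ is nilpotent.\qed
\end{proof}

Both halves of this proof are classical. The extraction of a group from a transition semigroup has recently been used for lower bounds on two-way automata, see for example \cite{Arif26}.

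For the rest of the section $\pi:\Gamma\to\Sym(n)$ is a nilpotent cover with kernel $N$. For $K\le\Gamma$ and a prime $p$ we put $d_p(K)=v_p(|N:N\cap K|)$, so that
\begin{equation}\label{EqIndex}
|\Gamma:K|=|\Sym(n):\pi(K)|\cdot\prod_pp^{d_p(K)}.
\end{equation}
A permutation that lies in both $\pi(H)$ and $\pi(K)$ need not lie in $\pi(H\cap K)$. The next lemma shows that for elements of order $p$ the obstruction is controlled by a representation of dimension $d_p(K)$.

\begin{lemma}\label{LemLift}
For every $K\le\Gamma$ and every prime $p$ there is a homomorphism $\theta_{K,p}:\pi(K)\to\GL(d_p(K),p)$ with the following property. Let $Z\le\ker\theta_{K,p}$ be generated by $p'$-elements, and let $H\le\Gamma$ satisfy $Z\le\pi(H)$. Then for some $\nu\in N$ the group $\pi(H^\nu\cap K)$ contains a Sylow $p$-subgroup of $Z$.
\end{lemma}
\begin{proof}
Let $N'$ be the product of the Sylow subgroups of $N$ for the primes other than $p$. It is normal in $\Gamma$. The group $N_0=(K\cap N)N'$ is normalized by $K$ and has index $p^{d_p(K)}$ in $N$. Choose a chain
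$$N_0<N_1<\dots<N_t=N$$
of subgroups normalized by $K$ that cannot be refined. Since $N$ is nilpotent, the normalizer of $N_i$ in $N_{i+1}$ is larger than $N_i$. It is normalized by $K$, so it equals $N_{i+1}$. The $p$-group $V_i=N_{i+1}/N_i$ has no proper non-trivial $K$-invariant subgroup and is therefore elementary abelian. The subgroup $K\cap N\le N_i$ acts trivially on it. Thus conjugation defines a representation $\theta_{K,p}$ of $\pi(K)$ on $V_0\oplus\dots\oplus V_{t-1}$, a space of dimension $d_p(K)$ over the field with $p$ elements.

Let $K_0=K\cap\pi^{-1}(\ker\theta_{K,p})$. Since $K_0$ acts trivially on $V_i$, the group $K_0N_i$ is normal in $K_0N_{i+1}$, and its index is a power of $p$. Descending along the chain, we see that every $p'$-element of $K_0N=\pi^{-1}(\ker\theta_{K,p})$ lies in $K_0N_0\le KN'$.

Every $p'$-element of $Z$ has a preimage in $H$ that is a $p'$-element. Let $U$ be generated by these preimages. Then $\pi(U)=Z$ and $U\le H\cap KN'$. Let $P$ be a Sylow $p$-subgroup of $U$, so that $\pi(P)$ is a Sylow $p$-subgroup of $Z$. The index of $K$ in $KN'=N'K$ is prime to $p$. By Sylow's theorem $P^{\nu k}\le K$ for some $\nu\in N'$ and $k\in K$. Hence $P^\nu\le H^\nu\cap K$, and $\pi(P^\nu)=\pi(P)$.\qed
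\end{proof}

By (\ref{EqIndex}), a subgroup of small index cannot have large dimensions $d_p$ for many primes. Combined with Lemma~\ref{LemStructure}, this yields a prime for which many alternating groups are free of the obstruction.

\begin{lemma}\label{LemOneSide}
There is an absolute constant $c>0$ with the following property. Let $X\subseteq[n]$ and $K\le\Gamma$ satisfy $|\Gamma:K|\le|X|!/2^{cn}$. Then there are a prime $p\ge5$ and a positive integer $m\le2\log^2n$ such that $\Sym(X)\cap\ker\theta_{K,p}$ contains an $mm'$-fold $\Alt(p)$ for every positive integer $m'\le2\log^2n$.
\end{lemma}
\begin{proof}
Let $A=\pi(K)\cap\Sym(X)$ and $|A|=2^{\beta n}$. We have $|\Sym(n):\pi(K)|\ge|X|!/|A|$, so (\ref{EqIndex}) gives $\beta n\ge cn+\sum_pd_p(K)\log p$. In particular,
$$\beta\ge c\qquad\text{and}\qquad\sum_pd_p(K)\le\beta n.$$
Take $c\ge\max(\beta_0,2/\eta)$. By Lemma~\ref{LemStructure}, for some prime $q$ the group $A$ contains a standard product $G$ with degrees $b_j\ge q$ and total degree
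$$\sigma\ge\eta\beta n/\log^2q\ge2n/\log^2n.$$
From $\sigma\le n$ we get $\log^2q\ge\eta c$, and clearly $q\le n$. By taking $c$ large enough we can therefore make $q$ and $n$ exceed any prescribed constant. Using (F4), we fix $c$ such that $n\ge16\log^{10}n$, that $\log^4q\le q$, and that the interval $[5,\log^4q]$ contains at least $(8/\eta)\log^2q$ primes. One prime $p$ of this interval satisfies
$$d_p(K)\le\frac{\eta\beta n}{8\log^2q}\le\frac\sigma8.$$

By (F3) the kernel of $\theta_{K,p}$ on $G$ is the product of some of the factors. The product of the remaining factors embeds into $\GL(d_p(K),p)$. It contains an elementary abelian $3$-group of rank $\sum\lfloor b_j/3\rfloor\ge\frac14\sum b_j$, where the sums range over these remaining factors. Since $p\ne3$, such a group can be diagonalized over an extension field, so its rank is at most $d_p(K)$. Thus the remaining factors have total degree at most $\sigma/2$, and the factors in the kernel have total degree at least $\sigma/2\ge n/\log^2n$.

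The supports are disjoint, so the factors of multiplicity greater than $2\log^2n$ have total degree at most $n/(2\log^2n)$. Hence for some $m\le2\log^2n$ the factors of multiplicity $m$ in the kernel have total degree at least $n/(4\log^4n)$. Their degrees satisfy $b_j\ge q\ge p$, and $p\le\log^4n$. For these factors we obtain
$$\sum_j\lfloor b_j/p\rfloor\ge\frac1{2p}\sum_jb_j\ge\frac n{8\log^8n}\ge2\log^2n.$$
The claim follows from Remark~\ref{RemFold}.\qed
\end{proof}

From now on $c$ denotes the constant of Lemma~\ref{LemOneSide}. The following proposition is the only fact about nilpotent covers that is needed for the lower bound.

\begin{proposition}\label{PropKey}
Let $S,T\subseteq[n]$ with $|S|+|T|\le n$, and let $H,K\le\Gamma$ satisfy
$$|\Gamma:H|\le|S|!/2^{cn}\qquad\text{and}\qquad|\Gamma:K|\le|T|!/2^{cn}.$$
Then there are $\gamma\in\Gamma$ and $u\in H^\gamma\cap K$ such that the support of $\pi(u)$ is non-empty and equals $S\pi(\gamma)\cap T$.
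\end{proposition}
\begin{proof}
Lemma~\ref{LemOneSide} provides numbers $p_H,m_H$ for $(S,H)$ and $p_K,m_K$ for $(T,K)$. Conjugation by $\gamma^{-1}$ shows that the claim is symmetric in the two pairs. So we may assume that $p:=p_K\le p_H$. Put $m=m_Hm_K$.

The group $\pi(H)\cap\Sym(S)$ contains an $m$-fold $\Alt(p_H)$, and hence an $m$-fold $\Alt(p)$, which we call $Z_H$. The group $\Sym(T)\cap\ker\theta_{K,p}$ contains an $m$-fold $\Alt(p)$, which we call $Z$. Let $C_H\subseteq S$ and $C\subseteq T$ be their supports. Both are identified with $[p]\times[m]$, and this gives a bijection $C_H\to C$. Since $|S|\le n-|T|$, we can extend it to a permutation $g$ of $[n]$ that maps $S\setminus C_H$ into $[n]\setminus T$. Then
$$Z_H^g=Z\qquad\text{and}\qquad Sg\cap T=C.$$
Choose $\gamma_0\in\Gamma$ with $\pi(\gamma_0)=g$. Then $Z\le\pi(H^{\gamma_0})$, and $Z$ is generated by elements of order $3\ne p$. Lemma~\ref{LemLift} yields $\nu\in N$ and $u\in H^{\gamma_0\nu}\cap K$ such that $\pi(u)$ is an element of order $p$ in $Z$. Such an element acts as a $p$-cycle on the first coordinate of $[p]\times[m]$, so its support is $C$. We take $\gamma=\gamma_0\nu$.\qed
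\end{proof}

\section{The lower bound for uniformization}\label{SecLower}

All our transducers have the same underlying automaton.

\begin{definition}
For $n\ge3$ the automaton ${\cal N}_n$ has the input alphabet $\{\la,\lb,\lc,\#\}$, the states $[n]\cup\{s,f\}$, the initial state $s$ and the final state $f$. Its transitions are as follows.
\begin{itemize}
\item The letter $\#$ leads from $s$ to every $i\in[n]$, and from every $i\in[n]$ to $f$.
\item The letter $\la$ acts on $[n]$ as the cycle $(1\,2\,\cdots\,n)$.
\item The letter $\lb$ acts on $[n]$ as the transposition $(1\,2)$.
\item The letter $\lc$ fixes $1,\dots,n-1$ and has no transition from $n$.
\end{itemize}
A \emph{separating labelling} of ${\cal N}_n$ is a transducer obtained by giving each transition a non-empty output word, subject to two conditions. No output of a transition leaving $s$ is a prefix of the output of another such transition, and no output of a transition entering $f$ is a suffix of the output of another such transition.
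\end{definition}

For instance, each transition may output its own name, or a binary code of fixed length for this name. The aim of this section is the following theorem.

\begin{theorem}\label{ThUniform}
Every bimachine ${\cal B}$ that uniformizes a separating labelling of ${\cal N}_n$ satisfies
$$\size{{\cal B}}\ge n!/2^{(2c+3)n}.$$
\end{theorem}

We first explain the idea. Section~\ref{SubGroup} then associates a nilpotent cover with ${\cal B}$, and Section~\ref{SubProof} completes the proof.

\subsection{High-level description}

An input $\#w\#$ describes $n$ strands, which are permuted by $\la$ and $\lb$ and cut by $\lc$. The bimachine has to select a strand that is never cut. At a given position, let $S$ be the set of strands that are uncut to the left, and $T$ the set of those that are uncut to the right. The selected strand must lie in $S\cap T$. One way to select consistently is to let the left automaton maintain a linear order on $S$, which costs $|S|!$ states. Another is to let the right automaton maintain a linear order on $T$.

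We show that for $|S|+|T|\le n$ one of these two costs must be paid, up to a factor $2^{O(n)}$. Otherwise the left automaton overlooks many permutations of $S$, and the right automaton overlooks many permutations of $T$. We choose one of each kind, with the same cycle type, and place $S$ and $T$ so that they meet exactly in the points moved. If a single word for this permutation is overlooked by both automata, it can be inserted without changing the beginning or the end of the output. The selected strand would have to be fixed by the permutation, but all strands in $S\cap T$ are moved.

The difficulty is that the two automata might overlook different words for the same permutation. This is what Proposition~\ref{PropKey} overcomes.

\subsection{The group of a bimachine}\label{SubGroup}

Let ${\cal B}$ uniformize a separating labelling of ${\cal N}_n$. With each word $w\in\{\la,\lb\}^+$ we associate the triple consisting of the map $l\mapsto l\cdot w$ on $L$, the map $r\mapsto w\cdot r$ on $R$, and the permutation of $[n]$ induced by $w$. Concatenation turns these triples into a finite semigroup. The projection $\pi$ to the third component maps it onto $\Sym(n)$. By Lemma~\ref{LemCover} it contains a nilpotent cover $\Gamma$.

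For each $\gamma\in\Gamma$ fix a word $w_\gamma$ that represents it. In particular $w_1$ represents the unit of $\Gamma$ and induces the identity on $[n]$. The rules $l\gamma=l\cdot w_\gamma$ and $\gamma r=w_\gamma\cdot r$ define a right action of $\Gamma$ on $L\cdot w_1$ and a left action on $w_1\cdot R$.

The word $\lc\la$ maps $i$ to $i+1$ for $i<n$ and is undefined on $n$. For $1\le k\le n$ put
$$x_k=\#(\lc\la)^{n-k}w_1\qquad\text{and}\qquad z_k=w_1(\lc\la)^{n-k}\#.$$
In ${\cal N}_n$ the word $x_k$ leads from $s$ exactly to the states in $S_k=\{n-k+1,\dots,n\}$. The word $z_k$ leads to $f$ exactly from the states in $T_k=[k]$. Finally, let
$$l_k=s_L\cdot x_k,\qquad r_k=z_k\cdot s_R,\qquad L_k=l_k\Gamma,\qquad R_k=\Gamma r_k.$$

\subsection{Proof of the lower bound}\label{SubProof}

\begin{lemma}\label{LemFixed}
Let $\gamma,u\in\Gamma$, and suppose that $u$ fixes both $l=l_k\gamma$ and $r=r_{k'}$. If the set $C=S_k\pi(\gamma)\cap T_{k'}$ is non-empty and invariant under $\pi(u)$, then $\pi(u)$ fixes a point of $C$.
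\end{lemma}
\begin{proof}
Let $x=x_kw_\gamma$ and $z=z_{k'}$. If $y$ is any product of the words $w_1$ and $w_u$, then $y$ permutes $C$, so ${\cal N}_n$ accepts $xyz$. Moreover, $l\cdot y=l$ and $y\cdot r=r$. Hence the words
$$\alpha=\psi^*(s_L,x,r),\quad\mu=\psi^*(l,w_1,r),\quad\mu'=\psi^*(l,w_u,r),\quad\zeta=\psi^*(l,z,s_R)$$
are defined, and (\ref{EqSplit}) gives for every $j$
$$O_{\cal B}(x\,w_1^{j}w_1^j\,z)=\alpha\mu^j\mu^j\zeta\qquad\text{and}\qquad O_{\cal B}(x\,w_1^jw_uw_1^j\,z)=\alpha\mu^j\mu'\mu^j\zeta.$$
Every transition has a non-empty output, so the first of these words has length at least $2j$. Thus $\mu\ne\varepsilon$.

Let $j$ be at least the length of the longest output of a transition. The two displayed words are the outputs of successful paths $\rho$ and $\rho'$ for the respective inputs. The outputs of the first transitions of $\rho$ and $\rho'$ are both prefixes of $\alpha\mu^j$. Since the labelling is separating, these transitions coincide. In the same way the common suffix $\mu^j\zeta$ shows that the last transitions coincide.

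The letters $\la,\lb,\lc$ act as partial injections. Hence $\rho$ and $\rho'$ are in the same state $i$ after $x$, and in the same state $i'$ before $z$. The path $\rho$ shows that $i'=i$ and $i\in C$. The path $\rho'$ shows that $i'=i\pi(u)$.\qed
\end{proof}

\begin{lemma}\label{LemTradeoff}
For $1\le k<n$ we have $|L_k|>k!/2^{cn}$ or $|R_{n-k}|>(n-k)!/2^{cn}$.
\end{lemma}
\begin{proof}
The stabilizers $H$ of $l_k$ and $K$ of $r_{n-k}$ have the indices $|L_k|$ and $|R_{n-k}|$. If both inequalities fail, Proposition~\ref{PropKey} applies with $S=S_k$ and $T=T_{n-k}$. It yields $\gamma$ and an element $u$ that fixes $l_k\gamma$ and $r_{n-k}$ such that $S_k\pi(\gamma)\cap T_{n-k}$ is the non-empty support of $\pi(u)$. This contradicts Lemma~\ref{LemFixed}.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{ThUniform}]
Let $k\le n-2$ be maximal with $|L_k|\ge k!/2^{cn}$. Such a number exists, since the inequality holds for $k=1$. Put $k'=n-k-1$. Then $|R_{k'}|\ge k'!/2^{cn}$. This is trivial for $k=n-2$, and otherwise it follows from Lemma~\ref{LemTradeoff} applied to $k+1$.

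Call a pair $(l,r)$ \emph{used} if $l=s_L\cdot x$ and $r=z\cdot s_R$ for an accepted word $xz$ with $z\neq\varepsilon$. In this case $\psi$ is defined on a triple $(l,a,r')$ with $a\cdot r'=r$. The triple determines the pair, so $\size{{\cal B}}$ is at least the number of used pairs.

Choose $\gamma,\gamma'\in\Gamma$ independently and uniformly at random. Then $(l_k\gamma,\gamma'r_{k'})$ is uniformly distributed on $L_k\times R_{k'}$. With probability $1/n$ the permutation $\pi(\gamma\gamma')$ maps $n\in S_k$ to $1\in T_{k'}$. In that event $x_kw_\gamma w_{\gamma'}z_{k'}$ is accepted and the pair is used. Therefore
$$\size{{\cal B}}\ge\frac{|L_k|\,|R_{k'}|}n\ge\frac{k!\,k'!}{n\,2^{2cn}}\ge\frac{(n-1)!}{n\,2^{(2c+1)n}}\ge\frac{n!}{2^{(2c+3)n}},$$
where we used $\binom{n-1}k\le2^n$ and $n^2\le4^n$.\qed
\end{proof}

\section{Functional transducers over a fixed monoid}\label{SecMonoids}

A functional transducer offers no choice of output. But a bimachine has to emit its output in pieces that belong to the output monoid, and finding such pieces can be as hard as finding a path. In this section we show that this happens in a fixed and simple monoid.

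\begin{theorem}\label{ThFunctional}
There is a submonoid ${\cal G}$ of $\{0,1\}^*\times\{0,1\}^*$, generated by fourteen elements, with the following property. For every $n\ge3$ there is a functional transducer ${\cal T}_n$ with $n+2$ states, four input letters and outputs in ${\cal G}$ such that every equivalent bimachine with outputs in ${\cal G}$ has size at least $n!/2^{(2c+3)n}$.
\end{theorem}

\subsection{Formal construction}

Every finitely generated free monoid embeds into $\{0,1\}^*$. So we may work in $\{0,\mathsf X,\mathsf Y,\mathsf V,\mathsf D\}^*\times\{0,1,2\}^*$. The monoid ${\cal G}$ is generated by the following set $\Theta$ of \emph{tiles}. It consists of the \emph{blank} tiles $(0,0)$, $(0,1)$, $(0,2)$ and the eleven tiles in the middle column of the table.
$$
\begin{array}{c|l|l}
\ g\ &\ \text{tiles}&\ \text{pairs of }g_k\text{ within }\{k,k+1\}\\ \hline
\mathsf X&\ (\mathsf X,0),\ (\mathsf X,12),\ (\mathsf X0,2)\ &\ (k,k+1),\ (k+1,k)\\
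\mathsf Y&\ (\mathsf Y,0),\ (\mathsf Y,1),\ (\mathsf Y,12)&\ (k,k),\ (k,k+1)\\
\mathsf V&\ (\mathsf V,0),\ (\mathsf V,1),\ (\mathsf V0,2)&\ (k,k),\ (k+1,k)\\
\mathsf D&\ (\mathsf D,0),\ (\mathsf D,1)&\ (k,k)
\end{array}
$$
Let $h:\Theta^*\to{\cal G}$ map a sequence of tiles to its product. A \emph{factorization} of an element of ${\cal G}$ is a preimage under $h$.

Now fix $n$. For $g\in\{\mathsf X,\mathsf Y,\mathsf V,\mathsf D\}$ and $1\le k<n$, the \emph{gate} $g_k$ is the relation on $[n]$ that consists of the pairs in the last column and all pairs $(i,i)$ with $i\notin\{k,k+1\}$. Its \emph{code} is the pair
$$\tuple{g_k}=\big(0^n\,g\,0^n,\ \ 0^{n+k-1}\,12\,0^{n-k}\big)$$
of words of length $2n+1$. A \emph{route} through a sequence of gates $G_1,\dots,G_t$ is a sequence $i_0,\dots,i_t$ with $(i_{j-1},i_j)\in G_j$ for all $j$.

\begin{lemma}\label{LemTiles}
For each gate $G$ and each $(i,i')\in G$ there is a word $\omega(i,G,i')\in\Theta^+$ such that the following holds.
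\begin{enumerate}
\item The product of $\omega(i,G,i')$ has the same first component as $\tuple G$, and its second component has length $2n+1+i'-i$.
\item The factorizations of $\tuple{G_1}\cdots\tuple{G_t}$ are exactly the words
$$\omega(i_0,G_1,i_1)\cdots\omega(i_{t-1},G_t,i_t),$$
where $i_0,\dots,i_t$ is a route with $i_0=i_t=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We build a factorization from left to right. Suppose that it has consumed the first $j-1$ codes and, in the second component, $i-1$ further letters, where $i\in[n]$. Initially this holds with $j=i=1$. Let $G_j=g_k$.

The next $n$ tiles must be blank, and they are determined by the second component. The tile after them starts with $g$. In the second component it meets the letter at position $n+i$ of the code. This letter is $1$ if $i=k$, it is $2$ if $i=k+1$, and it is $0$ otherwise. The table shows that the tiles that fit correspond bijectively to the numbers $i'$ with $(i,i')\in g_k$. In each case the length of the second component of the tile minus the length of the first is $i'-i$. After this tile, blank tiles are forced up to the end of the first component of $\tuple{G_j}$.

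If $j<t$, the second component has then advanced $i'-1$ letters into the next code. These letters are zeros, because the second component of every code begins with at least $n$ zeros. If $j=t$, both components are exhausted together exactly when $i'=1$. In either case the tiles used depend only on $i$, $G_j$ and $i'$, and we call their sequence $\omega(i,G_j,i')$. Both claims follow by induction on $j$.\qed
\end{proof}

We represent the letters of ${\cal N}_n$ by sequences of gates:
$$
\begin{array}{lll}
\la:\ \mathsf X_{n-1},\dots,\mathsf X_1,\qquad&\lb:\ \mathsf X_1,\qquad&\lc:\ \mathsf D_{n-1},\\[2pt]
\text{opening }\#:\ \mathsf Y_1,\dots,\mathsf Y_{n-1},\qquad&\text{closing }\#:\ \mathsf V_{n-1},\dots,\mathsf V_1.\qquad
\end{array}
$$
The routes through the sequences for $\la,\lb,\lc$ correspond bijectively to the transitions with these letters. For each $i\in[n]$ there is exactly one route from $1$ to $i$ through the opening sequence, and exactly one route from $i$ to $1$ through the closing sequence. We let them correspond to the transitions from $s$ to $i$ and from $i$ to $f$.

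For a transition $\tau$ of ${\cal N}_n$, let $\omega(\tau)\in\Theta^+$ be the concatenation of the words of Lemma~\ref{LemTiles} along its route. Let ${\cal U}_n$ be the transducer in which $\tau$ outputs $\omega(\tau)$, and let ${\cal T}_n$ be the transducer in which $\tau$ outputs $h(\omega(\tau))\in{\cal G}$.

\subsection{Correctness}

\begin{proof}[of Theorem~\ref{ThFunctional}]
Let $w$ be accepted by ${\cal N}_n$, and let $m_w$ be the product of the codes of all gates that represent its letters. The successful paths for $w$ correspond to the routes from $1$ to $1$ through these gates. By Lemma~\ref{LemTiles}, the outputs of ${\cal U}_n$ for $w$ are exactly the factorizations of $m_w$. In particular, $m_w$ is the only output of ${\cal T}_n$ for $w$, and ${\cal T}_n$ is functional.

The labelling ${\cal U}_n$ is separating. Indeed, for the transitions leaving $s$ the products $h(\omega(\tau))$ have equal first components and second components of different lengths. Every tile has a non-empty first component, so none of the words $\omega(\tau)$ is a prefix of another. The same argument applies to suffixes and the transitions entering $f$.

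Let ${\cal B}$ be a bimachine with outputs in ${\cal G}$ that is equivalent to ${\cal T}_n$. Replace each value of its output function by one of its factorizations. The new bimachine has the same size, and on input $w$ it outputs a factorization of $m_w$. So it uniformizes ${\cal U}_n$, and Theorem~\ref{ThUniform} applies.\qed
\end{proof}

Two components are needed here, as the following consequence of (F5) shows.

\begin{proposition}\label{PropOne}
For every finitely generated submonoid ${\cal M}$ of a free monoid there is a constant $\kappa$ such that each functional transducer with $n$ states and outputs in ${\cal M}$ has an equivalent bimachine with outputs in ${\cal M}$ and $|L|,|R|\le2^{\kappa n}$.
\end{proposition}
\begin{proof}
Let $\Xi$ be a finite set of non-empty words that generates ${\cal M}$, and let $h:\Xi^*\to{\cal M}$ be the product map. By Eilenberg's cross-section theorem \cite{Eil74}, $h$ maps some regular subset of $\Xi^*$ bijectively onto ${\cal M}$. The inverse bijection $\phi$ is a rational function with $\phi(\varepsilon)=\varepsilon$, so it is computed by a real-time transducer. Let $\kappa$ be its number of states.

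Feeding the output of the given transducer into this one yields a functional real-time transducer with $\kappa n$ states and outputs in the free monoid $\Xi^*$. We convert it into a bimachine by (F5) and apply $h$ to all values of the output function.\qed
\end{proof}

\section{Comparison with the known constructions}\label{SecComparison}

We now show that the lower bounds are attained up to a factor $2^{O(n)}$, and we compare the two known construction principles.

\subsection{The ordered power set construction}

A factorial upper bound for functional transducers is due to Gerdjikov, Mihov and Schulz \cite{CIAA2017}. The argument with ordered sets of states uses neither functionality nor any property of the monoid. We include it for completeness.

\begin{proposition}\label{PropUpper}
Every transducer with $n$ states, over any output monoid, is uniformized by a bimachine with $|L|\le3\,n!$ and $|R|\le2^n$.
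\end{proposition}
\begin{proof}
The right states are the subsets of $Q$. We put $s_R=F$, and $a\cdot r$ is the set of states with an $a$-transition into $r$. The left states are the lists of distinct elements of $Q$, of which there are $\sum_kn!/(n-k)!\le3\,n!$. The list $s_L$ enumerates $I$. The list $l\cdot a$ enumerates the $a$-successors of the first entry of $l$, then the new $a$-successors of the second entry, and so on.

If no entry of $l\cdot a$ lies in $r$, then $\psi(l,a,r)$ is undefined. Otherwise let $q'$ be the first such entry, and let $q$ be the first entry of $l$ with an $a$-transition to $q'$. We define $\psi(l,a,r)$ as the output of one such transition.

The state $q$ is the first entry of $l$ that lies in $a\cdot r$. Indeed, an earlier entry in $a\cdot r$ would have a successor in $r$ that precedes $q'$ in $l\cdot a$. Hence, on an accepted input, the chosen transitions fit together and form a successful path. On any other input $\psi$ is undefined at the last letter.\qed
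\end{proof}

\subsection{Path reconstruction}

In the terminology of \cite{GMS18}, a bimachine \emph{reconstructs paths} of ${\cal T}$ if, for each accepted input, its successive outputs are the outputs of the successive transitions of some successful path. It is shown there that particular algorithms of this kind generate $n!$ states. We obtain a bound for all of them.

\begin{corollary}\label{CorPaths}
For every $n\ge3$ there is a functional transducer with $n+2$ states and outputs in $\{0,1\}^*$ such that every bimachine that reconstructs its paths has size at least $n!/2^{(2c+3)n}$.
\end{corollary}
\begin{proof}
Label ${\cal N}_n$ as follows. The transition from $s$ to $i$ outputs $10^i$, a transition from $i$ to $i'$ outputs $0^{n-i}10^{i'}$, and the transition from $i$ to $f$ outputs $0^{n-i}1$. Every successful path of length $k$ has the output $(10^n)^{k-1}1$, so the transducer is functional.

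A transition is determined by its input letter and its output. Given a bimachine that reconstructs paths, we delete the entries of $\psi$ that do not occur on any accepted input and replace each remaining value by the name of its transition. The result uniformizes the separating labelling in which each transition outputs its own name. Theorem~\ref{ThUniform} applies.\qed
\end{proof}

For the same transducers, equalizer accumulation gives bimachines of size $O(4^n)$. So this saving cannot be obtained by any refinement of path reconstruction. We collect the results in one statement.

\begin{theorem}\label{ThSummary}
Consider transducers with $n$ states over a fixed input alphabet with at least four letters. In each of the following cases the worst-case size of a smallest bimachine lies between $n!\cdot2^{-O(n)}$ and $n!\cdot2^{O(n)}$:
\begin{enumerate}
\item uniformizing a transducer with outputs in $\{0,1\}^*$;
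\item representing a functional transducer with outputs in ${\cal G}$;
\item reconstructing paths of a functional transducer with outputs in $\{0,1\}^*$.
\end{enumerate}
The same bounds hold for the product $|L|\cdot|R|$. The worst-case number of states $|L|+|R|$ lies between $\sqrt{n!}\cdot2^{-O(n)}$ and $O(n!)$, and is therefore $2^{\Theta(n\log n)}$.
\end{theorem}
\begin{proof}
The lower bounds on the size follow from Theorems~\ref{ThUniform} and~\ref{ThFunctional} and Corollary~\ref{CorPaths}, applied with $n-2$ in place of $n$. The upper bounds follow from Proposition~\ref{PropUpper}, whose bimachine reconstructs paths. For the remaining claims use $\size{{\cal B}}\le|\Sigma|\,|L|\,|R|$ and $|L|+|R|\ge2\sqrt{|L|\,|R|}$.\qed
\end{proof}

In particular, if one of the two automata has only $2^{O(n)}$ states, as in Proposition~\ref{PropUpper}, then in the worst case the other needs $n!/2^{O(n)}$.

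\section{Conclusion}\label{SecConclusion}

We have determined the space needed to turn a transducer into a bimachine in the general case. Up to a single exponential factor, the output table has $n!$ entries. This holds for uniformization, for path reconstruction, and for functional transducers over one finitely generated submonoid of a product of two free monoids. The ordered power set construction is therefore essentially optimal among the methods that apply to all monoids. The exponential bound of the equalizer accumulation principle depends on the algebra of the outputs.

The bounds are asymptotic. The constant $c$ produced by our proof is large, and we have not tried to optimize it. While the product $|L|\cdot|R|$ is determined up to a factor $2^{O(n)}$, the sum $|L|+|R|$ is determined only up to a factor of two in the exponent. We do not know whether every transducer can be uniformized with about $\sqrt{n!}$ states on each side. It also remains open to characterize the monoids over which all functional transducers have bimachines of single exponential size.

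\end{document}
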